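\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A nearly optimal variational space for inelastic tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one electron that tunnels through a region of $L$ unit cells, where it couples locally, with any fixed strength, to optical phonons. Suppose that its energy allows at most $n$ real phonons. We construct a variational space of $L^{n+1}(L/\varepsilon)^{o(1)}$ states, and prove that it gives all elastic and inelastic scattering amplitudes with an energy-integrated error below $\varepsilon$. The bound is uniform in barriers, disorder, and resonance widths. The customary cutoff on the phonon number can need superpolynomially many states for the same accuracy. We also show that no choice of occupation-number states lowers the exponent $n+1$, and that under the randomized strong exponential time hypothesis no classical algorithm has a running-time exponent below $n$.
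\end{abstract}
\maketitle

An electron that crosses a double barrier, a quantum dot, or a molecular wire can emit and reabsorb phonons on its way. The transmission is known in closed form for a single level between wide bands \cite{wingreen}. Bon\v ca and Trugman \cite{bt} treated general structures by cutting off the phonon number, regarding the retained many-body states as sites of a one-body problem, and pruning the leads. Their method has been applied to mesoscopic structures and molecular wires \cite{haule,ness}. Its convergence is judged by enlarging the cutoff, and each additional quantum costs another power of the number of modes. Matrix-product simulations of the same problem reached 100 coupled sites at weak coupling and six at general coupling \cite{brockt}. Rigorous bounds on boson cutoffs exist for finite-time evolution \cite{woods,tong} and for thermal states \cite{rens}. The closest complexity results we know are those of Trowbridge \cite{trowbridge}, for an impurity with a fixed number of orbitals and a gapped bath. The cost there is polynomial for smooth baths, which can be compressed to a few modes. For $L$ arbitrary fermionic levels a cutoff on the excitation number gives $L^{O(\ln L/\ln\ln L)}$. None of these bounds covers stationary scattering from an extended, disordered interacting region.

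Our approach keeps the mapping of Ref.~\cite{bt} and changes the variational space. Up to $n$ phonons may be anywhere, where $n$ is fixed by energy conservation. All others must lie on a short path that starts at the electron. The picture of a local cloud with a few distant phonons is not new. Local clouds underlie the polaron basis of Bon\v ca, Trugman, and Batisti\'c \cite{btb}, who observed exponential convergence numerically and noted that distant phonons could be added. The higher momentum average approximations keep one or two of them \cite{berciu}. What we add is a specific cutoff, a proof that it controls the whole scattering matrix, and lower bounds. At fixed $n$, virtual phonons turn out to cost less than any power of the size or of the inverse error.

The main theorem holds in any dimension. It allows diagonal and off-diagonal coupling, phonon dispersion, several orbitals per cell, and transverse channels. Site energies are arbitrary, and nothing is assumed about the lifetime of the electron in the region. The phonons must have a gap, and all matrix elements must have finite range. The results are analytic, and we report no numerical tests.

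The Hamiltonian, restricted to one electron, is
\begin{align}
H&=H_{el}+H_{ph}+V, \qquad H_{el}=\sum_{j,k}h_{jk}c_j^\dagger c_k,\qquad
H_{ph}=\sum_{m,m'}K_{mm'}a_m^\dagger a_{m'},\nonumber\\
V&=-\sum_{j,k,m}\lambda^m_{jk}\,c_j^\dagger c_k\,(a_m^\dagger+a_m),
\label{ham}
\end{align}
with Hermitian matrices $h$, $K$, and $\lambda^m$. There are finitely many oscillators, and they couple only to orbitals in a finite region $\Lambda$. The remaining orbitals form finitely many uniform semi-infinite chains attached to $\Lambda$, the leads. We choose the unit of energy so that $K\ge1$. Let $N$ be the total phonon number. Write $V=A^\dagger+A$, where $A^\dagger$ creates a phonon, and let $g$ satisfy
\begin{equation}
\|A^\dagger\phi\|\le g\,\|(N+1)^{1/2}\phi\| .
\label{g}
\end{equation}
Let $E_0$ be the bottom of the spectrum of $H$. Trial states without phonons show that $H_{el}\ge E_0$. Equation~(\ref{g}) gives $\pm V\le N/2+2g^2$, and hence
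\begin{equation}
H\ge E_0+N/2-2g^2 .
\label{crude}
\end{equation}
We fix an integer $n\ge0$ and a margin $0<\Delta\le1$, and consider total energies
\begin{equation}
E\le E_{max}=E_0+n+1-\Delta .
\label{window}
\end{equation}
A channel is a lead together with an eigenstate of $H_{ph}$. By Eq.~(\ref{window}), all channels with more than $n$ phonons are closed.

Let $\psi^+_\alpha(E)$ be the solution of $H\psi=E\psi$ with an incoming wave only in channel $\alpha$, and $\psi^-_\beta(E)$ the solution with an outgoing wave only in channel $\beta$. These waves have amplitude $(2\pi v)^{-1/2}$, where $v$ is the velocity. The solutions exist and are unique except at countably many energies. Indeed, pruning the leads adds a bounded self-energy to an operator with compact resolvent, so the Fredholm alternative applies. A homogeneous solution carries no current, and is therefore a bound state unless $E$ is a threshold. The part of $\psi^\pm$ with $N>n$ is normalizable and lies in the domain of $N$.

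We use two standard facts of scattering theory. The first is Bessel's inequality. For a finitely supported vector $\chi$ and an energy interval $I$,
\begin{equation}
\int_I dE\sum_\alpha|\langle\psi^\pm_\alpha|\chi\rangle|^2\le\|1_I(H)\chi\|^2 ,
\label{bessel}
\end{equation}
where $1_I(H)$ is the spectral projection. In particular, if $\|\psi\|_U$ denotes the norm on a finite set $U$ of basis states, then $\int dE\sum_\alpha\|\psi_\alpha^\pm\|_U^2\le|U|$. The second is Kato's identity \cite{kato}. Suppose that $\phi$ has the same incoming wave as $\psi_\alpha^+$, has outgoing amplitudes $\tilde S_{\beta\alpha}$, decays in the closed channels, and violates the Schr\"odinger equation on only finitely many basis states. Summation by parts in the leads gives
\begin{equation}
S_{\beta\alpha}-\tilde S_{\beta\alpha}=-2\pi i\,\langle\psi_\beta^-|(H-E)\phi\rangle ,
\label{kato}
\end{equation}
where $S$ is the exact scattering matrix. Existence and Eq.~(\ref{bessel}) apply equally to the truncated Hamiltonians below.

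To see what has to be improved, we begin with the cutoff $N\le N_{ph}$ of Ref.~\cite{bt}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm over all open channels.

{\it Proposition.} For a fixed system, this cutoff gives
\[
\int_{-\infty}^{E_{max}}\|S-\tilde S\|_2\,dE=O\!\left(N_{ph}^{2\nu}\,g^{2N_{ph}}/N_{ph}!\right),
\qquad \nu=\lceil n+1+2g^2\rceil .
\]
The rate is sharp up to powers of $N_{ph}$. Take one site between identical leads, coupled with strength $g>0$ to one oscillator of unit frequency. On any closed interval inside the band, the error of the elastic transmission amplitude is at least $N_{ph}^{-C}g^{2N_{ph}}/N_{ph}!$, for a constant $C$ and all large $N_{ph}$.

{\it Proof.} Let $\psi_k$ be the $k$-phonon part of an exact or truncated solution. For $k\ge2\nu$, take the scalar product of the Schr\"odinger equation with $\sum_{i\ge k}\psi_i$. The number-conserving terms are at least $(i-n-1)\|\psi_i\|^2$. The terms joining sectors $i$ and $i+1$ are bounded by
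\[
2g\sqrt{i+1}\,\|\psi_i\|\|\psi_{i+1}\|\le2g^2\|\psi_i\|^2+\tfrac12(i+1)\|\psi_{i+1}\|^2 .
\]
Every sector $i>k$ is left with a nonnegative coefficient, and sector $k$ with at least $k-\nu$. The only other term is $\langle\psi_k|A^\dagger\psi_{k-1}\rangle$, so
\begin{equation}
\|\psi_k\|\le\frac{g\sqrt k}{k-\nu}\,\|\psi_{k-1}\|_\Lambda ,
\label{ladder}
\end{equation}
where the subscript restricts the electron to $\Lambda$. Iteration gives $\|\psi_k\|\le Ck^\nu g^k(k!)^{-1/2}\|\psi_{2\nu}\|_\Lambda$. By Eq.~(\ref{kato}), the truncated solution $\tilde\psi$ has amplitude error
\begin{equation}
2\pi\,|\langle\psi^-_{N_{ph}+1}|A^\dagger\tilde\psi_{N_{ph}}\rangle| .
\label{top}
\end{equation}
The Schwarz inequality and Eq.~(\ref{bessel}) now give the upper bound.

For the single site, let $\psi_k$ be the amplitudes on that site. The pruned equations are
\[
d_k\psi_k-g\sqrt k\,\psi_{k-1}-g\sqrt{k+1}\,\psi_{k+1}=\tau\,\delta_{k0},
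\]
with $|d_k|\le k+C$ and a source $\tau$ bounded away from zero. With Eq.~(\ref{ladder}) they imply $g\sqrt k\,|\psi_{k-1}|\le(k+C')|\psi_k|$ for all retained $k\ge2\nu$. Solving them downward from $k=2\nu$ gives $|\tau|\le C''|\psi_{2\nu}|$. Thus $|\psi_k|\ge k^{-C}g^k(k!)^{-1/2}$ for large retained $k$. Equation~(\ref{top}) is now a single product, and the lower bound follows. $\Box$

An error $\varepsilon$ therefore requires $N_{ph}\simeq\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$. Place $L$ such dots side by side, each with its own oscillator and leads, and ask for $\varepsilon=1/L$. The cutoff then retains $\binom{L+N_{ph}}{N_{ph}}=L^{\Omega(\ln L/\ln\ln L)}$ phonon states. Nearly all of them are wasted, since they put virtual phonons far from the electron. In this example that is obvious. We now show that it remains true when the electron can reach every oscillator.

Assign each orbital, including those of the leads, and each oscillator to a cell of $\mathbb Z^d$, with at most $b$ orbitals and $b$ oscillators per cell. The region $\Lambda$ and the oscillators occupy $L$ cells. Distances are measured in the maximum norm. We assume that $h_{jk}$, $K_{mm'}$, and $\lambda^m_{jk}$ vanish unless all their indices are within distance 1 of one another. Any finite range reduces to this by enlarging the cells. The couplings $\lambda^m_{jk}$ and the off-diagonal elements of $h$ and $K$ are at most $u$ in magnitude. From here on, constants depend only on $d,b,u,n$, and $\Delta$.

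A basis state $s$ specifies the orbital of the electron and the occupation of every oscillator. Let $N_s$ be its phonon number. Define its {\it tether length} $\rho_s$ as the length of the shortest path that starts at the electron and collects all but $n$ of the phonons:
\begin{equation}
\rho_s=\min\big(|x-y_1|+|y_1-y_2|+\dots+|y_{k-1}-y_k|\big),\qquad k=N_s-n .
\end{equation}
Here $x$ is the cell of the electron. The minimum is over ordered selections of $k$ of the quanta, whose cells are $y_1,\dots,y_k$. For $N_s\le n$ we set $\rho_s=0$. The variational space consists of the states with
\begin{equation}
\sigma_s\equiv\rho_s+\ln (N_s!)\le\ell .
\label{cut}
\end{equation}
For $\ell\ge\ln n!$ it contains all states with $N\le n$, and hence all open channels. The leads of these sectors are pruned exactly as in Ref.~\cite{bt}, using the normal modes of $K$. What remains is the set $U_\ell$ of retained states that have either $N_s>n$ or the electron in $\Lambda$. Let $S^\ell$ be the resulting scattering matrix.

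{\it Theorem 1.} There are constants $C,\kappa>0$ such that for all $L$ and all $\ell\ge C$,
\begin{align}
\int_{-\infty}^{E_{max}}\|S(E)-S^\ell(E)\|_2\,dE&\le C\,L^{n+1}e^{-2\kappa\ell},\label{err}\\
|U_\ell|&\le C\,L^{n+1}\exp\!\left(C\,\ell\,\frac{\ln\ln\ell}{\ln\ell}\right).\label{dim}
\end{align}
In particular, $\ell=O(\ln(L/\varepsilon))$ gives an integrated error $\varepsilon$ with $L^{n+1}(L/\varepsilon)^{o(1)}$ states, where $o(1)\to0$ as $L/\varepsilon\to\infty$.

Each energy point requires one linear system on $U_\ell$, and so at most $O(|U_\ell|^3)$ arithmetic operations. The transmission probability from any incoming channel into any set of outgoing channels has an integrated error of at most $2\varepsilon$. This is the quantity that enters a current. Also, $\|S-S^\ell\|_2\le\sqrt\varepsilon$ outside a set of energies of measure $\sqrt\varepsilon$. A lower bound on $E_0$, such as $\inf H_{el}-2g^2$, suffices to choose a valid $n$.

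The proof shows that the states with large $\sigma$ are classically forbidden, and that the scattering solutions decay into them. We first need to know how fast $\sigma$ varies. Call $s\ne s'$ neighbors if $H_{ss'}\ne0$. For neighbors, $|\rho_s-\rho_{s'}|\le2$. After an electron or phonon hop, keep the same selection and order. After an emission, put the new phonon first on the path. After an absorption, drop the absorbed phonon if it was on the path, and drop the last phonon otherwise. In each case the triangle inequality shows that the length grows by at most 2. It follows that $e^{|\sigma_s-\sigma_{s'}|/2}$ is at most $e$ when $N$ is conserved, and at most $e\sqrt{N_s+1}$ otherwise.

Put $z=3^db$. In the sum $\sum_{s'\ne s}|H_{ss'}|$, electron hopping contributes at most $zu$. Phonon hopping contributes at most $2zuN_s$, because occupation numbers obey $\sqrt{n_{m'}(n_m+1)}\le n_m+n_{m'}$. Emission and absorption each contribute at most $z^2u\sqrt{N_s+1}$, which also shows that we may take $g=z^2u$. Hence
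\[
\sum_{s'\ne s}|H_{ss'}|e^{|\sigma_s-\sigma_{s'}|/2}\le J(N_s+1),\qquad J=4ez^2u .
\]
By the Schwarz inequality, for any $\phi$ and $\chi$,
\begin{equation}
\sum_{s\ne s'}|H_{ss'}|\,e^{|\sigma_s-\sigma_{s'}|/2}\,|\phi_s||\chi_{s'}|
\le J\,\|(N+1)^{1/2}\phi\|\,\|(N+1)^{1/2}\chi\| .
\label{schur}
\end{equation}

{\it Lemma 1.} There are constants $\delta>0$ and $\sigma_0\ge\ln n!$ such that
$\langle\phi|H-E|\phi\rangle\ge\delta\,\langle\phi|N+1|\phi\rangle$
for all $E\le E_{max}$ and all $\phi$ supported on the states with $\sigma_s>\sigma_0$.

This is a quantitative form, uniform in $L$, of the fact that a distant massive boson costs its full energy \cite{dg}. We prove it by averaging over cuts.

{\it Proof.} Fix an integer $R\ge1$, and let $N_{far}$ count the phonons farther than $2R$ from the electron. Tile $\mathbb Z^d$ by cubes of side $R$ with a uniformly random offset, and choose $q$ uniformly from $1,\dots,R$. When the electron is in the cube $Q$, call an oscillator inner if it is within distance $q$ of $Q$, and outer otherwise. Form $H'$ by deleting the matrix elements of $H$ that move the electron between cubes, or move a phonon between an inner and an outer oscillator.

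Then $H'$ is a direct sum over cubes, and each block is a sum of two operators that act on different variables. The first is $H$ restricted to states with the electron in $Q$ and no outer phonons, so it is at least $E_0$. The second is the free energy operator $\sum K_{mm'}a^\dagger_ma_{m'}$ of the outer oscillators, which is at least the number of outer phonons. Every far phonon is outer, and so $H'\ge E_0+N_{far}$. A given matrix element is deleted with probability at most $d/R$. Averaging and using Eq.~(\ref{schur}), we obtain
\begin{equation}
H\ge E_0+N_{far}-\frac{dJ}{R}(N+1).
\label{hvz}
\end{equation}

Now choose $\theta=\Delta/(n+2+2g^2)$, $\delta=\theta/8$, and $R=\lceil dJ/(2\delta)\rceil$. Add $1-\theta$ times Eq.~(\ref{hvz}) to $\theta$ times Eq.~(\ref{crude}), and use Eq.~(\ref{window}). The result is
\begin{equation}
H-E\ge(1-\theta)(N_{far}-n-1)+2\delta(N+1).
\end{equation}
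The right side is diagonal. It is at least $\delta(N+1)$ on any state with $N_{far}>n$, and on any state with $N>N_0\equiv\lceil(n+1)/\delta\rceil$. In every other state there are at most $N_0$ phonons, and all but at most $n$ of them lie within $2R$ of the electron. Such a state has $\sigma_s\le\sigma_0\equiv4RN_0+\ln N_0!$. $\Box$

The next step is a weighted estimate of the kind introduced by Combes and Thomas and by Agmon \cite{agmon}, applied here to the graph of many-body states. Define
\[
\kappa=\min\Big(\tfrac12,\sqrt{\delta/(16J)}\Big),\qquad \sigma_1=\sigma_0+\kappa^{-1}\ln2,\qquad U=U_{\sigma_1}.
\]
The set $U$ does not depend on $\ell$. Let $Z$ consist of the states with $\sigma_s>\sigma_0$ and their neighbors. A state of $Z$ with $N_s\le n$ is joined by $V$ to a state with more phonons, so its electron is in $\Lambda$. Every state of $Z$ with $\sigma_s\le\sigma_1$ therefore belongs to $U$. For $\ell\ge\sigma_1$ put
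\[
F_s=e^{\kappa\min(\sigma_s,\ell)},\qquad Y[\psi]=\sum_{s\in Z}(N_s+1)F_s^2|\psi_s|^2 .
\]

{\it Lemma 2.} Every scattering solution with $E\le E_{max}$, whether exact or truncated by Eq.~(\ref{cut}), satisfies $Y[\psi]\le C\|\psi\|_U^2$.

{\it Proof.} Extend a truncated solution by zero. In either case $(H-E)\psi$ vanishes on the support of $\psi$. Let $f_s=\max(F_s-e^{\kappa\sigma_0},0)$ and $X=\|(N+1)^{1/2}f\psi\|^2$. Both $X$ and $Y$ are finite, because $F$ is bounded and only finitely many states of $Z$ have $N_s\le n$. Lemma 1 applies to $f\psi$. Write $2f_sf_{s'}=f_s^2+f_{s'}^2-(f_s-f_{s'})^2$. The first two terms drop out by the Schr\"odinger equation, leaving
\begin{equation}
\delta X\le\langle f\psi|H-E|f\psi\rangle=-\frac12\sum_{s,s'\in Z}H_{ss'}(f_s-f_{s'})^2\psi_s^*\psi_{s'} .
\end{equation}
Since $\kappa\le1/2$, convexity gives $\sinh(2\kappa x)\le\kappa e^x$ for $x\ge0$. Thus
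\[
(f_s-f_{s'})^2\le4\sinh^2\!\big(\kappa|\sigma_s-\sigma_{s'}|/2\big)F_sF_{s'}
\le4\kappa^2e^{|\sigma_s-\sigma_{s'}|/2}F_sF_{s'} .
\]
Equation~(\ref{schur}) now yields $\delta X\le2\kappa^2JY$, so $X\le Y/8$. On states with $\sigma_s>\sigma_1$ we have $F_s\le2f_s$. The other states of $Z$ lie in $U$, where $(N_s+1)F_s^2$ is bounded by a constant. Hence $Y\le4X+C\|\psi\|_U^2\le Y/2+C\|\psi\|_U^2$. $\Box$

{\it Proof of Theorem 1.} We count the states first. At most $(bL+1)^{n+1}$ states of $U_\ell$ have $N\le n$. A retained state with $N=n+k$, $k\ge1$, is determined by three sets of data:
\begin{itemize}
\item the oscillators of the $n$ phonons off the path and of the last phonon on it, with at most $(bL)^{n+1}$ choices;
\item the labels within their cells of the other $k-1$ phonons and the electron, with at most $b^k$ choices;
\item the $k$ steps of the path, which are $dk$ integers whose magnitudes sum to at most $d\ell$.
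\end{itemize}
The number of choices for the steps is at most
\[
2^{dk}\binom{\lfloor d\ell\rfloor+dk}{dk}\le[2e(1+\ell/k)]^{dk} .
\]
The right side increases with $k$, and $\ln N!\le\ell$ forces $k=O(\ell/\ln\ell)$. Summing over $k$ gives Eq.~(\ref{dim}), and also $|U|\le CL^{n+1}$. The same enumeration generates the basis, so no shortest paths have to be found.

Next insert the truncated solution $\psi^\ell_\alpha$ in Eq.~(\ref{kato}):
\[
|S_{\beta\alpha}-S^\ell_{\beta\alpha}|\le2\pi\sum_{\sigma_s>\ell\ge\sigma_{s'}}|\psi^-_{\beta,s}|\,|H_{ss'}|\,|\psi^\ell_{\alpha,s'}| .
\]
In each nonzero term, both states belong to $Z$, and $F_sF_{s'}e^{|\sigma_s-\sigma_{s'}|/2}\ge e^{2\kappa\ell}$. Equation~(\ref{schur}) and Lemma 2 give
\begin{equation}
|S_{\beta\alpha}-S^\ell_{\beta\alpha}|\le2\pi Je^{-2\kappa\ell}\sqrt{Y[\psi_\beta^-]\,Y[\psi_\alpha^\ell]}
\le Ce^{-2\kappa\ell}\,\|\psi_\beta^-\|_U\,\|\psi_\alpha^\ell\|_U .
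\label{point}
\end{equation}
The last two norms can be very large at a narrow resonance, but Eq.~(\ref{bessel}) bounds their integrals whatever the width. Taking the Hilbert--Schmidt norm and using the Schwarz inequality in $E$, we find $\int\|S-S^\ell\|_2\,dE\le Ce^{-2\kappa\ell}|U|$. This is Eq.~(\ref{err}). $\Box$

It remains to ask whether the factor $L^{n+1}$ is needed. We answer first for variational spaces, and then for arbitrary classical algorithms.

{\it Theorem 2.} For every $n\ge1$ there are systems with $d=2$, $b=u=1$, $\Delta=1/2$, and arbitrarily large $L$, with the following property. Any variational space spanned by basis states that attains an integrated error $\varepsilon=L^{-n(n+1)-1}$ contains at least $cL^{n+1}$ states with the electron in $\Lambda$, where $c>0$ depends only on $n$.

{\it Proof.} Take parallel infinite chains $r=0,\dots,n$ with hopping $t=1/8$ and site energies $n-r$. The region consists of $W$ columns, so $L=(n+1)W$. In each of these columns, an oscillator of unit frequency couples chain $r-1$ to chain $r$ off-diagonally, with strength $\gamma$, for each $r\ge1$. The chains are not otherwise connected. For small $\gamma$ the interval $|E-n|\le t$ obeys Eq.~(\ref{window}). In it, chain $r$ is open exactly when there are $r$ phonons, always with the same velocity $v\in[\sqrt3t,2t]$.

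Let $G_0$ be the outgoing Green's function at $\gamma=0$, restricted to $\Lambda$. Its elements along an open chain have modulus $1/v$, and all its elements are at most $C/(N+1)$. Therefore
\[
\|(N+1)^{1/4}G_0(N+1)^{1/4}\|\le CW,\qquad\|(N+1)^{-1/4}V(N+1)^{-1/4}\|\le C\gamma ,
\]
and the $k$th Born term of any amplitude is at most $(C\gamma W)^k$. Consider an electron that enters on chain 0 without phonons and leaves to the right on chain $n$, having emitted its $r$th phonon in column $y_r$. The lowest term has order $n$. It comes from a single process and has modulus $(\gamma/v)^n$. If $\gamma$ is a small constant times $W^{-n-1}$, the higher terms add up to less than half of this. The energy integral of the modulus of the amplitude then exceeds $\varepsilon$ for large $W$.

The truncated amplitude thus cannot vanish identically, and a path of retained states must join the two channels. Take all $y_r$ in the middle third of the region. After the electron last leaves the middle third along this path, the occupations there keep their final values, and the electron still visits every column of the right third. This gives at least $\lfloor W/3\rfloor$ states. Different choices of $(y_1,\dots,y_n)$ give different states, so there are at least $\lfloor W/3\rfloor^{n+1}$ in all. $\Box$

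For general algorithms we assume the randomized strong exponential time hypothesis \cite{seth}. It states that for each $\eta>0$ there is a clause width for which satisfiability of formulas with $M$ variables cannot be decided, with bounded error probability, in time $O(2^{(1-\eta)M})$.

{\it Theorem 3.} Assume this hypothesis, and fix $n\ge2$ and $0<\eta\le1$. Consider the systems with $d=2$, $u=1$, $\Delta=1/2$, and $b$ a sufficiently large absolute constant. Let $T(E)$ be the total transmission between two given leads, with no phonons initially. No classical algorithm that takes time $O(L^{n-\eta})$ per energy can return, for all these systems, values $\tilde T(E)$ with $\int_{-\infty}^{E_{max}}|T-\tilde T|\,dE\le\frac14L^{-6(n+1)}$.

The proof makes the electron run a computation \cite{feynman} whose memory is the positions of $n$ phonons. It borrows the splitting of variables from Ref.~\cite{williams} and the reversible tree traversal from Ref.~\cite{lmt}.

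{\it Proof.} Split the variables of a formula of fixed clause width into $n$ groups of $m$. Make $n$ read-only tapes. For each assignment of group $r$, tape $r$ has a block with one bit per clause, recording whether that assignment satisfies the clause. Markers separate the blocks and identify the ends. The tapes have length $B=2^m\,{\rm poly}(m)$, and tape $r$ has one head, at position $p_r$.

A finite control decides satisfiability as follows. It first checks that all heads are at position 0, and has no move otherwise. It then advances the heads through their blocks, forming the OR of the $n$ bits for each clause. If the blocks are completed, it answers yes. If an OR vanishes, it returns the heads to the start of their blocks and passes to the next combination of blocks, as an odometer does. On overflow it answers no.

We describe the states of the control as directed lines, each running from a tape to the same or an adjacent tape. A start line enters from outside, and the yes and no lines leave. The number of lines at each tape is bounded by an absolute constant. A step at tape $r$ is a rule $(\mu,p_r)\to(\mu',p_r')$, where $\mu$ enters the tape, $\mu'$ leaves it, and $|p_r'-p_r|\le1$.

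These rules can be made injective. Regard each configuration $(\mu;p_1,\dots,p_n)$ as an edge, which meets its immediate predecessors at a vertex. The configurations that lead to the actual final configuration form a finite tree. Because of the initial check, only one of them is on the start line. Order the edges at each vertex cyclically. This order can be chosen to depend only on $r$ and $(\mu',p'_r)$. Add a reversed copy of each line, and let the control leave each vertex by the edge that follows the one on which it arrived. The new rules are injective and move a head by at most 2. The new run walks around the tree, repeats no configuration, and ends on the same final edge as before.

We now build the device. Put an oscillator $(p,r)$ of unit frequency in each cell of a $B\times n$ rectangle. Head position $p_r$ is represented by one phonon in oscillator $(p_r,r)$. A wire is a chain with hopping $-\gamma$ and constant site energy. A {\it coupler} joins two wires whose site energies differ by 1. It pairs three consecutive sites $j$ of one wire with three consecutive sites $j'$ of the other, through the terms
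\[
-\gamma\,(c_j^\dagger c_{j'}+c_{j'}^\dagger c_j)(a^\dagger+a),
\]
all with the same oscillator. Along a wire, at least two plain sites separate the couplers from each other and from the ends.

Each line becomes a wire of energy 0. It runs first along the row of the tape that it leaves, and then along the row of the tape that it enters. Each rule $(\mu,p)\to(\mu',p')$ of tape $r$ becomes a short wire of energy 1 with two couplers. The first joins it to the second half of wire $\mu$ through oscillator $(p,r)$. The second joins it to the first half of wire $\mu'$ through oscillator $(p',r)$. Since the rules are deterministic and injective, each half wire has at most one coupler per oscillator. The input lead has site energy $n$. It is joined to the start wire through wires of energies $n-1,\dots,1$, by $n$ couplers that use the oscillators $(0,r)$. The yes and no wires continue as leads. The number of orbitals per cell is bounded by an absolute constant, and $L=nB$.

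Write $H=H_0+H_1+H_++H_-$. Here $H_0$ is the sum of the site energies and $N$. The operator $H_1$ contains the hopping and those coupler terms that commute with $H_0$, while $H_\pm$ changes $H_0$ by $\pm2$. We solve $H_1\phi=0$ in the sector $H_0=n$. Under $H_1$, an electron on the lower wire does not see a coupler whose oscillator is empty. If the oscillator holds one quantum, that state is joined to the state with the electron on the upper wire and the oscillator empty. Let $\xi_j$ be the amplitudes on the wire by which the electron arrives, upper or lower, and $\zeta_j$ those on the other wire. On the coupler sites $j=1,2,3$,
\[
\xi_{j-1}+\xi_{j+1}+\zeta_j=0,\qquad\zeta_{j-1}+\zeta_{j+1}+\xi_j=0 .
\]
These equations are solved by
\begin{equation}
(\xi_0,\dots,\xi_4)=(1,i,-1,0,0),\qquad(\zeta_0,\dots,\zeta_4)=(0,0,-i,1,i).
\end{equation}
The band-center wave $i^j$ thus passes completely to the other wire. The incoming electron first emits the $n$ initial phonons. On each line it then travels to the occupied oscillator of the tape being entered, absorbs that phonon, and emits the new one as it moves to the next line. Joining these pieces gives a solution $\phi$ whose amplitudes all have modulus 0 or 1. It leaves in a single channel $\beta$, which is in the yes lead exactly when the formula is satisfiable. Its support with the electron in $\Lambda$ has at most $CP$ states, where $P=L^{n+1}$.

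Finally we restore $H_\pm$, and let $E$ range over $I=[n-w,n+w]$ with $w\le\gamma$. Keep $\phi$ unchanged in $\Lambda$, and continue it into the leads with the wavevector belonging to $E$. Then
\[
(H-E)\phi=\chi_E+H_+\phi+H_-\phi .
\]
The vector $\chi_E$ is supported on the same $CP$ states and has norm at most $Cw\sqrt P$. The vectors $H_\pm\phi$ are independent of $E$ and have norm at most $C\gamma\sqrt P$. They are eigenvectors of $H_0$ with eigenvalues $n\pm2$, and contain at most $n+1$ phonons. Hence
\[
\|1_I(H)H_\pm\phi\|\le\|(H-n\mp2)H_\pm\phi\|\le C\gamma^2\sqrt P .
\]
Normalizing the incoming wave multiplies $\phi$ by at most $\gamma^{-1/2}$. Equations~(\ref{bessel}) and (\ref{kato}) give
\begin{equation}
\frac1{2w}\int_I\big(1-|S_{\beta\alpha}|\big)\,dE\le C\left(P\sqrt{w/\gamma}+\gamma\sqrt{P\gamma/w}\right).
\end{equation}
For $\gamma=P^{-3}$ and $w=P^{-6}$ the right side is $O(P^{-1/2})$. By unitarity, the mean transmission into the yes lead over $I$ is $1-o(1)$ for a satisfiable formula and $o(1)$ otherwise. Since $E_0\ge-C\gamma$, the interval obeys Eq.~(\ref{window}).

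If $\int|T-\tilde T|\,dE\le w/4$, comparing $\tilde T$ with $1/2$ at one random energy in $I$ decides the formula with probability at least $3/4-o(1)$. A running time $O(L^{n-\eta})$ would then give a satisfiability algorithm with time $2^{(1-\eta/n)M}{\rm poly}(M)$, where $M=nm$, for every clause width. This contradicts the hypothesis. $\Box$

{\it Generalizations:}
Theorem 1 already includes magnetic fields and spin-flip scattering, since $h$ may be complex and a cell may hold several orbitals. It also includes incoming channels that contain phonons, provided the total energy obeys Eq.~(\ref{window}). It does not cover a finite density of thermal phonons, the gapless acoustic limit, long-range Fr\"ohlich coupling, or a Fermi sea in the leads. The constants are not optimized and become large at strong coupling, so the practical gain at moderate sizes remains to be measured. Theorems 2 and 3 are worst-case statements at inverse polynomial accuracy. For variational spaces of occupation-number states they settle the exponent at $n+1$. For the running time they leave a gap between the conditional lower bound $n$ and the exponent $3(n+1)$ of direct elimination, which it would be interesting to close.

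\begin{thebibliography}{99}
\bibitem{wingreen} N. S. Wingreen, K. W. Jacobsen, and J. W. Wilkins, Phys. Rev. Lett. {\bf 61}, 1396 (1988).
\bibitem{bt} J. Bon\v ca and S. A. Trugman, Phys. Rev. Lett. {\bf 75}, 2566 (1995); cond-mat/9508052.
\bibitem{haule} K. Haule and J. Bon\v ca, Phys. Rev. B {\bf 59}, 13087 (1999); cond-mat/9812142.
\bibitem{ness} H. Ness, S. A. Shevlin, and A. J. Fisher, Phys. Rev. B {\bf 63}, 125422 (2001); cond-mat/0008317.
\bibitem{brockt} C. Brockt and E. Jeckelmann, Phys. Rev. B {\bf 95}, 064309 (2017); arXiv:1612.04665.
\bibitem{woods} M. P. Woods, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. {\bf 115}, 130401 (2015).
\bibitem{tong} Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum {\bf 6}, 816 (2022).
\bibitem{rens} D. Rens, arXiv:2612.03342.
\bibitem{trowbridge} A. Trowbridge, arXiv:2612.39674, Theorems 2--4 and 9. The superexponential tail in the excitation number proved there is a time-domain counterpart of our Eq.~(\ref{ladder}).
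\bibitem{btb} J. Bon\v ca, S. A. Trugman, and I. Batisti\'c, Phys. Rev. B {\bf 60}, 1633 (1999); cond-mat/9812252.
\bibitem{berciu} M. Berciu and G. L. Goodvin, Phys. Rev. B {\bf 76}, 165109 (2007); G. L. Goodvin and M. Berciu, Phys. Rev. B {\bf 78}, 235120 (2008).
\bibitem{kato} T. Kato, Prog. Theor. Phys. {\bf 6}, 394 (1951). For recent bounds on scattering amplitudes in terms of the residual, see S. Lawrence and Y. Yamauchi, arXiv:2605.17139.
\bibitem{dg} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys. {\bf 11}, 383 (1999). Averaging over shifted tilings is a standard device; see D. S. Hochbaum and W. Maass, J. ACM {\bf 32}, 130 (1985).
\bibitem{agmon} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973); S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{seth} R. Impagliazzo and R. Paturi, J. Comput. Syst. Sci. {\bf 62}, 367 (2001).
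\bibitem{feynman} R. P. Feynman, Found. Phys. {\bf 16}, 507 (1986); A. M. Childs, Phys. Rev. Lett. {\bf 102}, 180501 (2009).
\bibitem{williams} R. Williams, Theor. Comput. Sci. {\bf 348}, 357 (2005).
\bibitem{lmt} M. Sipser, Theor. Comput. Sci. {\bf 10}, 335 (1980); K.-J. Lange, P. McKenzie, and A. Tapp, J. Comput. Syst. Sci. {\bf 60}, 354 (2000).
\end{thebibliography}
\end{document}
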